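\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\diag}{diag}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\newtheorem{main}{Main Result}
\newtheorem*{example*}{Example}

\begin{document}

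\title{Determinantal representations are decided in few variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study how many variables are needed to detect whether a form has a linear determinantal representation. By the Helton--Vinnikov theorem, three variables never obstruct a definite representation of a hyperbolic form. We prove that for a normal hypersurface, of any degree and dimension, every obstruction to a definite real symmetric representation already occurs in four variables. Under suitable hypotheses on the hypersurface, five variables decide the Hermitian case and seven the quaternionic case, and these numbers are optimal. In each case representations extend uniquely from a sufficiently general subspace. This carries the small-dimensional tests known for principal minors over to polynomials of arbitrary degree. We also construct irreducible, non-normal forms for which no bounded number of variables is enough.
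\end{abstract}

\maketitle

\section{Introduction}

A \emph{determinantal representation} of a form $f$ of degree $d$ is an identity
\[
f=\det(x_1M_1+\dots+x_nM_n)
\]
with $d\times d$ matrices $M_i$. It is \emph{definite} if the $M_i$ are Hermitian and some real linear combination of them is positive definite. In that case $f$ is hyperbolic. The problem of recognizing the forms that have a representation goes back to Dixon \cite{Dixon} and Dickson \cite{Dickson}. Its definite version is a basic question in convex optimization and operator theory; see \cite{Vin}.

Helton and Vinnikov \cite{HV} proved that every hyperbolic ternary form has, up to sign, a definite real symmetric representation. In more variables there are many obstructions \cite{Branden,NT}. Representations correspond to Ulrich sheaves \cite{Beauville,ES,KV} and definite ones to positive Ulrich sheaves \cite{HK}, but this translation does not say when such sheaves exist. Recent work on the generalized Lax conjecture \cite{KN,OAI} concerns the weaker problem of representing the hyperbolicity cone.

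For multiaffine polynomials much more is known, because their representations are governed by principal minors. Symmetric representations are detected by specializing all but three variables \cite{Oeding,KPV,AV21}. Al Ahmadieh and Vinzant \cite{AV22} showed that Hermitian ones are detected by specializing all but four, and that for general matrices no fixed number works. After homogenization the two positive results involve four and five variables. Their proofs rely on the polynomial having degree one in each variable.

Here we show that the numbers four and five persist in every degree, once coordinate specializations are replaced by general linear ones.

\begin{main}[Theorem~\ref{thm:definite}]
Let $f$ be a real form that defines a normal hypersurface $X$.
\begin{itemize}
\item[(a)] The form $f$ has a definite real symmetric representation if and only if its restrictions to a nonempty open set of $4$-dimensional subspaces do.
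\item[(b)] If $\Cl(X)$ is finitely generated, the same holds for definite Hermitian representations and $5$-dimensional subspaces. If $X$ has rational singularities and degree at least four, then dimension $4$ suffices.
\end{itemize}
\end{main}

The class group $\Cl(X)$ is finitely generated whenever $X$ is rational or has rational singularities. The theorem also allows singularities along real linear spaces of codimension two. These are unavoidable for the block version of the principal minor problem, which we treat in Corollary~\ref{cor:block}.

The underlying statement is algebraic, and it describes all representations at once.

\begin{main}[Theorem~\ref{thm:class}]
Let $f$ be a complex form that defines a normal hypersurface $X$. Every symmetric representation of its restriction to a sufficiently general $4$-dimensional subspace extends uniquely to a symmetric representation of $f$. If $\Cl(X)$ is finitely generated, the same is true for arbitrary representations and $5$-dimensional subspaces.
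\end{main}

The main inputs are the Lefschetz theorems of Ravindra and Srinivas \cite{RS06,RS09} and of Goresky and MacPherson \cite{GM}. We combine them with the standard cohomological method for lifting a free resolution from a hyperplane.

Pfaffian representations correspond to sheaves of rank two, which class groups do not see. For these we give an independent and elementary argument. It is in the spirit of Schlessinger's use of depth to prove rigidity \cite{Schlessinger}, and it applies to linear sections of any form whose Jacobian ring is Cohen--Macaulay.

\begin{main}[Theorem~\ref{thm:general}, Corollary~\ref{cor:beta}]
Let $\beta=1,2,4$ stand for symmetric, general and Pfaffian representations. Suppose the gradient of $f$ vanishes only in codimension at least $\beta+2$. Then every representation of the restriction of $f$ to a general subspace of dimension $\beta+3$ extends uniquely to $f$.
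\end{main}

The codimension $\beta+2$ is the one attained by a general representable form. Applying the result to the determinant or Pfaffian itself shows that a general pencil in $\beta+3$ variables is determined by its form, up to the obvious symmetries (Corollary~\ref{cor:torelli}). For the determinant, compare the finiteness theorem of Reichstein and Vistoli \cite{RV}.

\begin{example*}[Example~\ref{ex:lorentz}]
The Lorentz form in $\beta+2$ variables is the determinant of a $2\times2$ Hermitian matrix over $\R$, $\C$ or $\HH$:
\[
\det\begin{pmatrix}t+s&z\\ \overline z&t-s\end{pmatrix}=t^2-s^2-|z|^2 .
\]
The Lorentz form in one more variable has no such representation, although every hyperplane section through its cone has one. So the numbers $4$, $5$ and $7$ cannot be lowered.
\end{example*}

Some hypothesis on the singularities is necessary.

\begin{main}[Theorem~\ref{thm:counter}]
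For every $m$ there is an irreducible form of degree $m+2$ that has no determinantal representation, although its restriction to a general $m$-dimensional subspace has one.
\end{main}

Our theorems reduce the representation problem to a few variables. They do not classify the representable forms in those variables, and they do not treat arbitrary powers of $f$. We also do not know whether the hypothesis on $\Cl(X)$ can be removed.

Section~\ref{sec:background} fixes notation and states the Lefschetz theorems that we use. Section~\ref{sec:deform} contains the deformation argument and Section~\ref{sec:class} the argument with class groups. We deduce the results on definite representations in Section~\ref{sec:definite} and apply them to principal minors in Section~\ref{sec:minors}. The counterexamples are in Section~\ref{sec:counter}.

\section{Background and notation}\label{sec:background}

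Throughout, $V$ is a complex vector space of dimension $n$ and $f\in\C[V]$ is a nonzero form of degree $d\ge2$. We write $\partial_v f$ for a directional derivative and $\Sigma(f)\subset V$ for the common zero set of all $\partial_vf$. The hypersurface $X=\{f=0\}\subset\PP(V)$ is normal if and only if $\codim\Sigma(f)\ge3$, provided that $n\ge3$. By Bertini's theorem, $\Sigma(f|_W)=\Sigma(f)\cap W$ for a general subspace $W$.

A condition holds for a \emph{general} point if it holds on a nonempty Zariski open set. It holds for a \emph{very general} point if it holds outside a countable union of proper subvarieties. The word \emph{open} alone refers to the Euclidean topology. When $V$ has a real structure, $\Gr_\R(m,V)$ denotes the set of real subspaces in $\Gr(m,V)$. Whenever we use subspaces of dimension $m$, we assume that $n\ge m$.

\subsection{Representations and sheaves}\label{sec:sheaves}
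We regard a representation of $f$ as a linear map $M:V\to\C^{d\times d}$ with $\det M=f$. Suppose $f$ is irreducible and $n\ge4$. Define $E_M$ by the exact sequence
\begin{equation}\label{eq:res}
0\longrightarrow\OO_{\PP(V)}(-1)^d\xrightarrow{\ M\ }\OO_{\PP(V)}^d\longrightarrow E_M\longrightarrow0 .
\end{equation}
This is a Cohen--Macaulay sheaf of rank one on $X$. From \eqref{eq:res} we get $H^1(E_M(k))=0$ for all $k$, and the module $\Gamma_*(E_M)=\bigoplus_kH^0(E_M(k))$ is the cokernel of $M$ over $\C[V]$. Hence $E_M\cong E_{M'}$ if and only if $M'=PMQ$ for invertible constant matrices $P,Q$. The ring $\End(E_M)$ is a finite-dimensional subalgebra of the function field of $X$, so it equals $\C$.

Let $\nu:\wt X\to X$ be the normalization. Borrowing a term from \cite{KV}, we call $M$ \emph{saturated} if $E_M=\nu_*L_M$ for a sheaf $L_M$ on $\wt X$. \emph{When $X$ is normal, every representation is saturated.} The sheaf $L_M$ is Cohen--Macaulay of rank one, hence reflexive, so it is determined by its class $[L_M]\in\Cl(\wt X)$. An $\OO_X$-linear map between torsion-free $\nu_*\OO_{\wt X}$-modules is automatically $\nu_*\OO_{\wt X}$-linear. Thus $E_M$ and $[L_M]$ determine each other.

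Dualizing \eqref{eq:res} gives $E_{M^T}\cong\mathcal{H}om(E_M,\omega_X)(n-1)$. By duality for the finite map $\nu$, the transpose of a saturated representation is saturated and
\begin{equation}\label{eq:kappa}
[L_M]+[L_{M^T}]=\kappa_X,\qquad\text{where}\quad\kappa_X=K_{\wt X}+(n-1)h
\end{equation}
and $h$ is the pullback of the hyperplane class.

\subsection{Lefschetz theorems}
Let $f$ be irreducible and $n\ge5$. For a general hyperplane $H\subset V$, the form $f|_H$ is irreducible. If $Y=X\cap\PP(H)$, then $\wt Y=\nu^{-1}(Y)$ is the normalization of $Y$ and its smooth locus is $\wt Y_{\rm reg}=\wt Y\cap\wt X_{\rm reg}$. Restricting line bundles on the smooth loci defines
\[
\rho:\Cl(\wt X)\longrightarrow\Cl(\wt Y).
\]
By adjunction, $\rho(\kappa_X)=\kappa_Y$. The divisors $\wt Y$ form an ample linear system without base points, so the following results apply.

\begin{thm}[Ravindra--Srinivas {\cite[Theorem 1]{RS06}, \cite[Theorem 1]{RS09}}]\label{thm:RS}
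For general $H$, the map $\rho$ is injective if $\dim X\ge3$ and bijective if $\dim X\ge4$. If $X$ is a threefold with rational singularities and $\omega_X(1)$ is globally generated, then $\rho$ is bijective for very general $H$.
\end{thm}

\begin{thm}[Goresky--MacPherson {\cite[Part II, \S1.2]{GM}}]\label{thm:GM}
Let $Z$ be a smooth connected complex variety of dimension $N$ with a morphism to projective space that has finite fibers. Let $Z'$ be the preimage of a general hyperplane. Then $\pi_i(Z')\to\pi_i(Z)$ is bijective for $i<N-1$ and surjective for $i=N-1$.
\end{thm}

\section{Extending representations by deformation}\label{sec:deform}

Let $F$ be a form of degree $d$ on a vector space $U$, with $\partial_uF\ne0$ for all $u\neq0$. Let $J_F$ be the ideal generated by these derivatives. An \emph{$F$-representation} of $f$ is a linear map $M:V\to U$ with $F\circ M=f$.

\begin{thm}\label{thm:general}
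Suppose that $\C[U]/J_F$ is Cohen--Macaulay of codimension $c$ and that $\codim\Sigma(f)\ge c$. For general $W\in\Gr(c+1,V)$, every $F$-representation of $f|_W$ extends uniquely to an $F$-representation of $f$.
\end{thm}

The idea is that a representation on a general subspace must move when the subspace moves. We will show that, up to symmetries of $F$, it can only move linearly. Write $dF_u(u')=(\partial_{u'}F)(u)$, and let
\[
\mathfrak g=\{\xi\in\End(U): dF_u(\xi u)=0\text{ for all }u\in U\}
\]
be the Lie algebra of the stabilizer of $F$.

\begin{lem}\label{lem:perfect}
Let $F$ be as in Theorem~\ref{thm:general}. Let $\dim W=c+1$ and let $M:W\to U$ be linear, with $\codim\Sigma(F\circ M)\ge c$. Let $J_M\subset\C[W]$ be the ideal generated by the forms $(\partial_uF)\circ M$. Then
\begin{itemize}
\item[(a)] the linear map $u\mapsto(\partial_uF)\circ M$ is injective,
\item[(b)] if $N:W\to U$ is linear and $dF_{Mw}(Nw)=0$ for all $w$, then $N=\xi M$ for some $\xi\in\mathfrak g$, and
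\item[(c)] some linear form $\ell$ is a nonzerodivisor modulo $J_M$.
\end{itemize}
\end{lem}

\begin{proof}
By the chain rule, $J_M$ contains the derivatives of $F\circ M$, so it has codimension at least $c$. The minimal free resolution of $\C[U]/J_F$ has length $c$. By the transfer of perfection \cite[Theorem 3.5]{BV}, it remains a resolution after tensoring with $\C[W]$. Thus the syzygies of the forms $(\partial_uF)\circ M$ are generated by the pullbacks of the syzygies of the forms $\partial_uF$.

The forms $\partial_uF$ have no nonzero syzygy with constant coefficients, which gives (a). Their syzygies with linear coefficients are the elements of $\mathfrak g$, which gives (b). Finally, $\C[W]/J_M$ has projective dimension $c$. Its depth is therefore one by the Auslander--Buchsbaum formula, which gives (c).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Consider the variety of pairs $(W,M)$ in which $W\in\Gr(c+1,V)$ and $M$ is an $F$-representation of $f|_W$. Partition it into finitely many smooth locally closed subvarieties. By generic smoothness, there is a nonempty Zariski open subset of $\Gr(c+1,V)$ over which the projection from each piece is a submersion. Shrink this subset so that $\codim\Sigma(f|_W)\ge c$ on it. Fix $W$ in this subset and a representation $M$ of $f|_W$, and take $\ell$ as in Lemma~\ref{lem:perfect}.

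Write $V=W\oplus T$. The subspaces near $W$ are the graphs of maps $\lambda\in\Hom(W,T)$. A local section of the submersion through $(W,M)$ gives a power series $M(\lambda)$ with coefficients in $\Hom(W,U)$ such that $M(0)=M$ and
\begin{equation}\label{eq:family}
f(w+\lambda w)=F(M(\lambda)w)\qquad\text{for all }w\in W.
\end{equation}
Compare the terms linear in $\lambda$ and substitute $\lambda w=\ell(w)t$, where $t\in T$. This shows that $\ell\cdot(\partial_tf)|_W\in J_M$, and hence $(\partial_tf)|_W\in J_M$. Since this form has degree $d-1$, Lemma~\ref{lem:perfect}(a) gives a unique linear map $P:T\to U$ with
\begin{equation}\label{eq:P}
(\partial_tf)|_W=(\partial_{Pt}F)\circ M\qquad\text{for all }t\in T.
\end{equation}
By the chain rule, the restriction to $T$ of any extension of $M$ satisfies \eqref{eq:P}. This proves uniqueness.

For existence, define $\widehat M(w+t)=Mw+Pt$. Write $f-F\circ\widehat M=r_0+\dots+r_d$, where $r_k$ has degree $k$ in $T$ and degree $d-k$ in $W$. We have $r_0=0$, and $r_1=0$ by \eqref{eq:P}. We prove by induction on $k$ that $r_0=\dots=r_k=0$ and that \eqref{eq:family} has a formal solution with
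\[
M(\lambda)=M+P\lambda+O(\lambda^{k+1}).
\]
This is clear for $k=0$. Let $1\le k\le d$. By induction, some solution has the form
\[
M(\lambda)=M+P\lambda+N(\lambda)+O(\lambda^{k+1}),
\]
with $N$ homogeneous of degree $k$. Note that $(M+P\lambda)w=\widehat M(w+\lambda w)$. Subtract $F(\widehat M(w+\lambda w))$ from both sides of \eqref{eq:family} and take the terms of degree $k$ in $\lambda$. The result is
\begin{equation}\label{eq:step}
r_k(w+\lambda w)=dF_{Mw}(N(\lambda)w).
\end{equation}
Substituting $\lambda w=\ell(w)t$ shows that $\ell(w)^k\,r_k(w+t)$ lies in $J_M$ for each fixed $t$. Hence so does the form $w\mapsto r_k(w+t)$. If $k\ge2$, its degree $d-k$ is less than the degree of the generators of $J_M$, so it vanishes. Thus $r_k=0$ in all cases.

Now the right side of \eqref{eq:step} vanishes identically. Applying Lemma~\ref{lem:perfect}(b) to each coefficient of $N$ gives $N(\lambda)=\xi(\lambda)M$, where $\xi$ is homogeneous of degree $k$ with values in $\mathfrak g$. The series $\exp(-\xi(\lambda))$ preserves $F$. Therefore $\exp(-\xi(\lambda))M(\lambda)$ is again a solution of \eqref{eq:family}, and it equals $M+P\lambda+O(\lambda^{k+1})$. This completes the induction, and $f=F\circ\widehat M$.
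\end{proof}

The proof is constructive. Once $M$ is known, its extension is found by solving the linear system \eqref{eq:P}.

Let $F_1$ be the determinant of symmetric $d\times d$ matrices, $F_2$ the determinant of all $d\times d$ matrices, and $F_4$ the Pfaffian of skew-symmetric $2d\times2d$ matrices.

\begin{cor}\label{cor:beta}
Let $\beta\in\{1,2,4\}$ and suppose $\codim\Sigma(f)\ge\beta+2$. For general $W\in\Gr(\beta+3,V)$, restriction is a bijection from the $F_\beta$-representations of $f$ to those of $f|_W$.
\end{cor}

\begin{proof}
The ideal $J_{F_\beta}$ is generated by the minors of size $d-1$, or by the Pfaffians of size $2d-2$. Its quotient ring is Cohen--Macaulay of codimension $\beta+2$ by \cite{Kutz}, \cite{GN} and \cite{KL}, respectively.
\end{proof}

\begin{cor}\label{cor:torelli}
Let $F$ be as in Theorem~\ref{thm:general}, with $\dim U>c$. If $M:\C^{c+1}\to U$ is general and $F\circ M'=F\circ M$, then $M'=gM$ for some $g\in{\rm GL}(U)$ that preserves $F$.
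\end{cor}

\begin{proof}
Apply Theorem~\ref{thm:general} with $f=F$ and $W$ the image of $M$. The representation $M'M^{-1}$ of $F|_W$ extends to a map $g:U\to U$ with $F\circ g=F$. If $gu=0$, then $\partial_uF=0$. So $g$ is invertible.
\end{proof}

\section{Class groups and saturated representations}\label{sec:class}

For $\beta=1,2$ we can allow much larger singular loci.

\begin{thm}\label{thm:class}
Let $f$ be irreducible. Consider one of the following settings:
\begin{itemize}
\item[(a)] $m=4$, and all representations are required to be symmetric;
\item[(b)] $m=5$, and $\Cl(\wt X)$ is finitely generated;
\item[(c)] $m=4$, $d\ge4$, and $X$ is normal with rational singularities.
\end{itemize}
Let $\Omega$ be a nonempty open subset of $\Gr(m,V)$ or of $\Gr_\R(m,V)$. Then there is some $W\in\Omega$ for which $f|_W$ is irreducible and restriction is a bijection from the saturated representations of $f$ to those of $f|_W$.
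\end{thm}

We descend one hyperplane at a time. In the next three lemmas $f$ is irreducible, $n\ge5$, and $H$, $Y$, $\rho$ are as in Section~\ref{sec:background}. If $\widehat M$ is a saturated representation of $f$, then $M=\widehat M|_H$ has the sheaf $E_M=\nu_*(L_{\widehat M}|_{\wt Y})$. So $M$ is saturated and $[L_M]=\rho([L_{\widehat M}])$.

\begin{lem}\label{lem:unique}
For general $H$, a saturated representation of $f$ is determined by its restriction to $H$.
\end{lem}

\begin{proof}
Suppose $M_1$ and $M_2$ are saturated and both restrict to $M$. Since $\rho$ is injective, $[L_{M_1}]=[L_{M_2}]$. Hence $M_2=PM_1Q$ for invertible matrices $P,Q$. Restricting gives $M=PMQ$, so $P$ induces an automorphism of $E_M$. This automorphism is a scalar $a$. It acts as $P$ on $H^0(E_M)=\C^d$, so $P=aI$. Then $Q=a^{-1}I$ and $M_2=M_1$.
\end{proof}

\begin{lem}\label{lem:lift}
Fix a reflexive sheaf $L$ of rank one on $\wt X$. For general $H$, every saturated representation $M$ of $f|_H$ with $[L_M]=\rho([L])$ extends to a saturated representation of $f$.
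\end{lem}

\begin{proof}
The sheaf $E=\nu_*L$ is pure and satisfies Serre's condition $S_2$. For general $H$, so does its restriction to $\PP(H)$ \cite[Corollary 1.1.14]{HL}. Then $L|_{\wt Y}$ is reflexive. It has the same class as $L_M$, so the two sheaves are isomorphic. If $\ell$ is an equation of $H$, we obtain exact sequences
\[
0\longrightarrow E(k-1)\xrightarrow{\ \ell\ }E(k)\longrightarrow E_M(k)\longrightarrow0 .
\]
Since $E$ has depth at least two at each closed point of $X$, both $H^0(E(k))$ and $H^1(E(k))$ vanish for $k\ll0$. Since $H^1(E_M(k))=0$, each map $H^1(E(k-1))\to H^1(E(k))$ is surjective. Therefore $H^1(E(k))=0$ for every $k$.

It follows that $G=\Gamma_*(E)$ is a finitely generated graded $\C[V]$-module, that $\ell$ is a nonzerodivisor on $G$, and that $G/\ell G=\coker M$. The minimal free resolution of $G$ thus reduces modulo $\ell$ to the minimal free resolution of $\coker M$ over $\C[H]$. In suitable bases, $G=\coker\widehat M$ for a $d\times d$ matrix $\widehat M$ of linear forms with $\widehat M|_H=M$.

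The form $\det\widehat M$ has degree $d$ and vanishes on $X$, so it is a scalar multiple of $f$. Restricting to $H$ shows that the scalar is one. Finally, $E_{\widehat M}=\nu_*L$, so $\widehat M$ is saturated.
\end{proof}

\begin{lem}\label{lem:roots}
The set $\Theta_X=\{\theta\in\Cl(\wt X):2\theta=\kappa_X\}$ is finite. For general $H$, the map $\rho$ sends it onto $\Theta_Y$.
\end{lem}

\begin{proof}
Put $Z=\wt X_{\rm reg}$ and $Z'=\wt Y_{\rm reg}$. The Picard group of $Z$ is $\Cl(\wt X)$, and the units on $Z$ are constant. The Kummer sequence and the comparison of \'etale with singular cohomology give an exact sequence
\[
0\longrightarrow H^1(Z,\Z/2)\longrightarrow\Cl(\wt X)\xrightarrow{\ 2\ }\Cl(\wt X)\longrightarrow H^2(Z,\Z/2),
\]
compatible with the same sequence for $Z'$. So $\Theta_X$ is empty or is a coset of the finite group $H^1(Z,\Z/2)$.

Since $\dim Z\ge3$, Theorem~\ref{thm:GM} shows that restriction to $Z'$ is bijective on $H^1$ and injective on $H^2$. Suppose that $\Theta_Y$ is nonempty. Then the image of $\kappa_X$ in $H^2(Z,\Z/2)$ restricts to zero, so it is zero and $\Theta_X$ is nonempty. The bijection on $H^1$ now identifies the two cosets.
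\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
In setting (c), a resolution $X'$ of $X$ has $H^1(X',\OO)=H^1(X,\OO)=0$. Its Picard group is then finitely generated, and so is the quotient $\Cl(X)$.

We use induction on $n$. There is nothing to prove when $n=m$, so let $n>m$. We claim that for a very general hyperplane $H$, restriction to $H$ is a bijection on saturated representations and $f|_H$ belongs to the same setting as $f$. Injectivity is Lemma~\ref{lem:unique}.

In setting (a), choose $H$ so that Lemma~\ref{lem:lift} holds for each of the finitely many classes in $\Theta_X$. Let $M$ be a symmetric saturated representation of $f|_H$. Then $[L_M]\in\Theta_Y$ by \eqref{eq:kappa}. By Lemmas~\ref{lem:roots} and~\ref{lem:lift}, it has a saturated extension $\widehat M$. The transpose $\widehat M^T$ is another saturated extension, so $\widehat M$ is symmetric by Lemma~\ref{lem:unique}.

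In settings (b) and (c), the group $\Cl(\wt X)$ is countable. For very general $H$, Lemma~\ref{lem:lift} therefore holds for all its elements at once. Moreover, $\rho$ is bijective by Theorem~\ref{thm:RS}. Indeed, either $\dim X\ge4$, or we are in setting (c) with $n=5$, where $\omega_X(1)=\OO_X(d-4)$ is globally generated. So every saturated representation extends, and $\Cl(\wt Y)$ is finitely generated. For hypersurfaces, rational singularities are the same as canonical singularities, and these pass to general hyperplane sections \cite[Corollary 5.24, Lemma 5.17]{KM}. This proves the claim.

The real or complex hyperplanes that contain a member of $\Omega$ form a nonempty open subset of the real or complex dual projective space. Such a set is not covered by countably many proper subvarieties. We may thus choose $H$ in it so that the claim holds. Now apply the induction hypothesis to $f|_H$ and the members of $\Omega$ contained in $H$.
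\end{proof}

\section{Definite determinantal representations}\label{sec:definite}

Now let $V=\C^n$ and let $f$ have real coefficients. Let $\K$ be $\R$, $\C$ or $\HH$, and put $\beta=\dim_\R\K$. A \emph{definite representation over $\K$} is a linear map $M$ from $\R^n$ to the $d\times d$ Hermitian matrices over $\K$ such that $\det M=f$ and $M(e)$ is positive definite for some $e$. Over $\HH$ we use the Moore determinant. In each case the complexification of the determinant on Hermitian matrices is isomorphic to $F_\beta$.

Call $f$ \emph{almost normal} if it is irreducible over $\C$ and every component of $\Sigma(f)$ of codimension two in $V$ is a linear subspace defined over $\R$. This includes all forms that define normal hypersurfaces.

\begin{thm}\label{thm:definite}
Suppose that one of the following holds:
\begin{itemize}
\item[(a)] $\K=\R$, $m=4$, and $f$ is almost normal;
\item[(b)] $\K=\C$, $m=5$, $f$ is almost normal, and $\Cl(\wt X)$ is finitely generated;
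\item[(c)] $\K=\C$, $m=4$, $d\ge4$, and $X$ is normal with rational singularities;
\item[(d)] $\K=\HH$, $m=7$, and $\codim\Sigma(f)\ge6$.
\end{itemize}
Then every nonempty open set $\Omega\subset\Gr_\R(m,V)$ contains a subspace $W$ such that each definite representation of $f|_W$ over $\K$ extends to one of $f$. In particular, $f$ has a definite representation over $\K$ if and only if $f|_W$ has one for all $W$ in some nonempty open subset of $\Gr_\R(m,V)$.
\end{thm}

The link with the previous section is that definiteness forces saturation along real singularities.

\begin{lem}\label{lem:saturated}
A definite representation over $\R$ or $\C$ of an almost normal form is saturated.
\end{lem}

\begin{proof}
After a real change of coordinates, a congruence and a rescaling of $f$, we may write $M=tI-A(x)$, where $x=(x_1,\dots,x_{n-1})$ and $A(x)$ is Hermitian for real $x$. Let $R=\C[x]$. As an $R$-module, $\coker M$ is $R^d$, with $t$ acting as $A$. The ring $B=R[t]/(f)$ equals $R[A]$, and its normalization $\wt B$ lies in $\C(x)[A]$. It suffices to show that every matrix $b\in\wt B$ has entries in $R$. For this we check that the entries have no pole along any irreducible hypersurface $\{p=0\}$.

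Suppose first that $\{p=0\}$ is not the image of a codimension-two component of $\Sigma(f)$ under the finite projection $(t,x)\mapsto x$ of $\{f=0\}$. Then the localization $B_{(p)}$ is normal. It therefore contains $b$, and there is no pole.

Otherwise $\{p=0\}$ is a real hyperplane. At a general real point $x$, the matrix $b(x)$ is a polynomial in the Hermitian matrix $A(x)$. So its operator norm equals its spectral radius. Since $b$ is integral over $R$, its eigenvalues are bounded on bounded sets. The entries of $b$ are therefore locally bounded on $\R^{n-1}$, and they cannot have a pole along a real hyperplane.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:definite}]
Consider cases (a)--(c). By Bertini's theorem, we can shrink $\Omega$ so that $f|_W$ is almost normal for all $W\in\Omega$. Choose $W\in\Omega$ as in Theorem~\ref{thm:class} and let $M$ be a definite representation of $f|_W$. By Lemma~\ref{lem:saturated}, it is saturated. Hence it has a unique saturated extension $\widehat M$, taken among symmetric representations in case (a).

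Replace each coefficient matrix of $\widehat M$ by its conjugate transpose. Since $f$ and $W$ are real, the result is again a saturated extension of $M$, so it equals $\widehat M$. Thus $\widehat M$ is Hermitian over $\K$. It is positive definite wherever $M$ is.

In case (d), choose $W\in\Omega$ in the Zariski open set of Corollary~\ref{cor:beta}. The unique complex extension of $M$ is fixed by the conjugation whose fixed points are the Hermitian matrices over $\HH$. So it is a definite representation over $\HH$.

Conversely, a definite representation of $f$ restricts to a definite representation on every subspace that meets the open cone where it is positive definite. These subspaces form a nonempty open set.
\end{proof}

\section{Multiaffine polynomials and block principal minors}\label{sec:minors}

Irreducible multiaffine polynomials satisfy our hypotheses automatically.

\begin{lem}\label{lem:multiaffine}
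Let $g\in\C[x_1,\dots,x_n]$ be irreducible. If $g$ has degree one in some variable, then $\{g=0\}$ is rational. If $g$ has degree one in every variable, then $\{g=0\}$ is normal.
\end{lem}

\begin{proof}
If $g=x_ip_i+q_i$ with $p_i\ne0$ and $q_i$ free of $x_i$, then we can solve for $x_i$. This gives rationality. Now suppose that this holds for all $i$ and that $D$ is a component of the singular locus with codimension two in $\C^n$. Then $D$ lies in $\{p_i=q_i=0\}$. Since $p_i$ and $q_i$ are coprime, $D$ is a component of that set. Hence $D$ is invariant under translation in $x_i$. This cannot hold for every $i$.
\end{proof}

A normal rational variety has a finitely generated class group, because it shares a dense open set with affine space.

\begin{example}
The basis generating polynomial of the V\'amos matroid is an irreducible multiaffine quartic in eight variables. It is hyperbolic. No power of it has a definite real symmetric representation \cite{Branden}, so it has no definite Hermitian one. By Theorem~\ref{thm:definite}, the $4$-dimensional subspaces on which it has a definite real symmetric representation form a set with empty interior. The same holds for $5$-dimensional subspaces and Hermitian representations. Thus an obstruction found from eight special points is inherited by almost every small section.
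\end{example}

For a matrix $A$ partitioned into blocks of sizes $d_1,\dots,d_n\ge1$, the coefficients of
\begin{equation}\label{eq:block}
g=\det\big(\diag(x_1I_{d_1},\dots,x_nI_{d_n})+A\big)
\end{equation}
are sums of principal minors. The case $d_1=\dots=d_n=1$ is the principal minor map studied in \cite{AV22}. Put $d=\sum d_i$.

\begin{cor}\label{cor:block}
Let $g\in\R[x_1,\dots,x_n]$ have top-degree part $\prod x_i^{d_i}$ and define an irreducible normal hypersurface in $\C^n$. Take $(\K,k)=(\R,3)$. If $g$ has degree one in some variable, we may also take $(\K,k)=(\C,4)$. For $n\ge k$, the following are equivalent.
\begin{itemize}
\item[(i)] Equation \eqref{eq:block} holds for some Hermitian matrix $A$ over $\K$.
\item[(ii)] For all $a_0,\dots,a_k\in\R^n$ with $a_1\in\R_{>0}^n$, there are $d\times d$ Hermitian matrices $B_0,\dots,B_k$ over $\K$, with $B_1$ positive definite, such that
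\[
g(a_0+s_1a_1+\dots+s_ka_k)=\det(B_0+s_1B_1+\dots+s_kB_k).
\]
\end{itemize}
\end{cor}

\begin{proof}
Substituting into \eqref{eq:block} shows that (i) implies (ii). For the converse, let $f=y^dg(x/y)$. A codimension-two component of $\Sigma(f)$ must lie in $\{y=0\}$, so it is one of the spaces $\{y=x_i=0\}$. Hence $f$ is almost normal. When $\K=\C$, the group $\Cl(\wt X)$ is finitely generated by Lemma~\ref{lem:multiaffine}.

The $(k+1)$-dimensional spaces spanned by vectors $(a_0,1),(a_1,0),\dots,(a_k,0)$ as in (ii) form an open set. By Theorem~\ref{thm:definite},
\[
f=\det\Big(yM_0+\sum_i x_iM_i\Big)
\]
for Hermitian matrices $M_i$ over $\K$, where $\sum x_iM_i$ is positive definite at some point of $\R_{>0}^n$. Its determinant $\prod x_i^{d_i}$ does not vanish on this orthant, so it is positive definite on all of it.

After a congruence of determinant one we may assume that $M_1+\dots+M_n=I$. Then $\det(I+sM_i)=(1+s)^{d_i}$, so $M_i$ is an orthogonal projection of rank $d_i$. Projections that sum to the identity have mutually orthogonal images. An orthonormal basis adapted to them gives \eqref{eq:block}.
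\end{proof}

\section{Sharpness and a family of counterexamples}\label{sec:counter}

We first check that the dimensions in our theorems are optimal.

\begin{example}\label{ex:lorentz}
For $d=2$, the determinant on Hermitian matrices over $\K$ is a Lorentz form in $\beta+2$ variables. Let $f$ be a Lorentz form in $\beta+3$ variables. Its restriction to a hyperplane meeting the interior of the light cone is again a Lorentz form, and so has a definite representation over $\K$. But $f$ has rank $\beta+3$, so it has no $F_\beta$-representation.
\end{example}

\begin{remark}
Three variables do not suffice in any degree. Smooth hyperbolic hypersurfaces exist in all degrees and dimensions \cite{Nuij}, and their plane sections through the hyperbolicity cone have definite real symmetric representations \cite{HV}. On the other hand, $\Sigma(F_\beta\circ M)$ contains $M^{-1}(\Sigma(F_\beta))$, so a representable hypersurface in at least $\beta+3$ variables is singular. Likewise, the condition $d\ge4$ in Theorem~\ref{thm:class}(c) is needed: smooth cubic surfaces are determinantal \cite{Beauville}, and smooth cubic threefolds are not.
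\end{remark}

For definite representations, the hypothesis on singularities cannot simply be dropped.

\begin{example}
Let $f=t^{m-1}(t^2-u_1^2-\dots-u_N^2)$ with $N>(m+1)^2$. On a real subspace of dimension $m$ we can write $\sum u_i^2=\sum_{j=1}^m v_j^2$ for real linear forms $v_j$. There $f$ equals
\[
\det\begin{pmatrix}t&v^T\\ v&tI_m\end{pmatrix},
\]
and this representation is definite if the subspace meets the cone $t>\|u\|$. However, $f$ has no representation. The derivatives of a $d\times d$ determinant lie in the span of its $d^2$ cofactors, whereas the $N$ forms $\partial f/\partial u_i$ are linearly independent.
\end{example}

Over $\C$, even irreducibility is not enough. For $m\ge1$ and $N=(m+2)^2+1$, define a form of degree $m+2$ in the variables $x,y,z_1,\dots,z_m,u_1,\dots,u_N$ by
\begin{equation}\label{eq:fm}
f_m=\prod_{j=1}^m(x+jy)\cdot\Bigg(\sum_{i=1}^Nu_i^2+\sum_{j=1}^m\frac{y\,z_j^2}{x+jy}\Bigg).
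\end{equation}

\begin{thm}\label{thm:counter}
The form $f_m$ is irreducible and has no determinantal representation. Its restriction to a general $m$-dimensional subspace has one.
\end{thm}

\begin{proof}
Write $f_m=p\sum u_i^2+q$, where $p=\prod_j(x+jy)$ and $q\in\C[x,y,z]$. No factor $x+jy$ divides $q$, so $p$ and $q$ are coprime. As a polynomial in $u$ over $\C(x,y,z)$, the form $f_m$ is a quadric whose leading part has rank $N\ge3$, so it is irreducible. By Gauss's lemma, it is irreducible over $\C$.

The $N$ derivatives $\partial f_m/\partial u_i=2pu_i$ are linearly independent. They cannot lie in the span of $(m+2)^2$ cofactors, so $f_m$ has no representation.

On a general $m$-dimensional subspace $W$, the functions $z_1,\dots,z_m$ are coordinates. Hence $\sum u_i^2=\sum_j a_jz_j$ on $W$ for some linear forms $a_j$. Put $b_j=ja_j+z_j$ and $D=\diag(x+y,\dots,x+my)$. Taking the Schur complement of $D$ gives
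\[
\det\begin{pmatrix}D&z&0\\ a^T&0&y\\ b^T&0&-x\end{pmatrix}
=p\cdot(xa+yb)^TD^{-1}z
=p\cdot\sum_{j=1}^m\Big(a_jz_j+\frac{y\,z_j^2}{x+jy}\Big),
\]
which is the restriction of $f_m$ to $W$.
\end{proof}

For $m\ge2$, the hypersurface of $f_m$ is singular along $\{x=y=0\}$. So irreducibility cannot replace normality in the second main result.

\end{document}
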